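\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\begin{document}

\begin{center}
{\Large\bf Borg's theorem for differential operators\\[0.2cm] of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We prove that an $n$-th order differential equation with complex-valued integrable coefficients on a finite interval is uniquely determined by $n$ spectra. The boundary value problems share $n-1$ conditions at one endpoint, and $n-1$ problems of this kind do not suffice. We assume neither analyticity or smallness of the coefficients nor simplicity or separation of the spectra. The proof shows that the first column of the Weyl-Yurko matrix determines the whole matrix. The same method gives a uniqueness criterion for Barcilon's problem in every even order and a Hochstadt-Lieberman theorem in every order.

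\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

Let $n \ge 3$, and consider the equation
\begin{equation} \label{eqv}
y^{(n)} + \sum_{k=0}^{n-2} p_k(x) y^{(k)} = \la y, \quad x \in (0,1),
\end{equation}
with complex-valued coefficients $p_k \in L_1(0,1)$ and the spectral parameter $\la$. For $j = 0, \dots, n-1$, let $\mathfrak S_j$ be the spectrum of the problem $\mathcal L_j$ given by \eqref{eqv}, the condition $y^{(j)}(0) = 0$, and the conditions
\begin{equation} \label{bc}
y(1) = y'(1) = \dots = y^{(n-2)}(1) = 0.
\end{equation}
Eigenvalues are always counted with their multiplicities as zeros of the characteristic function. Our subject is the following problem.

\begin{ip} \label{ip:1}
Recover $p_0, \dots, p_{n-2}$ from the $n$ spectra $\mathfrak S_0, \dots, \mathfrak S_{n-1}$.
\end{ip}

For $n = 2$, this is the two-spectra problem of Borg \cite{Borg46}, whose solution is unique (see also \cite{FY01}). For $n \ge 3$, Borg-type theorems have been derived by means of transformation operators \cite{Sakh61, Khach83, Mal94}. The closest to our setting is Malamud's theorem with $n$ spectra \cite{Mal94}. This method requires analyticity assumptions on the coefficients.

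For non-analytic coefficients, there are two general results. The first goes back to Leibenzon \cite{Leib66} (see \cite[Theorem~2.5.1]{Yur02}). It uses data equivalent to $2n-2$ spectra and assumes that certain pairs of these spectra are disjoint. The second is due to Yurko \cite{Yur02} and has no such separation condition. It uses the whole Weyl-Yurko matrix, which amounts to $(n-1)(n+2)/2$ spectra. Bondarenko \cite{Bond21} extended it to distribution coefficients. To our knowledge, it has remained open whether $n$ spectra are enough.

Fewer spectra have been used for special equations. Barcilon \cite{Bar74} asserted that $m+1$ spectra determine a symmetric equation of order $2m$. For $m = 2$, Guan, Yang and Bondarenko \cite{GYB23} proved this under additional conditions on the spectra (see also \cite{Bond-McL}, and \cite{GYB24} for orders up to five), while Bondarenko \cite{Bond24} gave a counterexample to the unrestricted assertion. The Borg-type theorems of \cite{Sch01, GYB24b, GWYB25} concern one unknown coefficient that is small or close to a constant. Partial inverse problems of higher order were recently studied in \cite{Part26} by the method of similar operators. For $n = 3$ and real periodic coefficients, Bondarenko \cite{Bond26} obtained uniqueness from a two-point and a three-point spectrum, again under a separation condition.

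We now state our results. A tilde marks the objects that belong to a second equation of the same form.

\begin{thm} \label{thm:uniq}
If $\mathfrak S_j = \tilde{\mathfrak S}_j$ for $j = 0, \dots, n-1$, then $p_k = \tilde p_k$ in $L_1(0,1)$ for $k = 0, \dots, n-2$.
\end{thm}

The number $n$ cannot be reduced by any choice of the conditions at $x = 0$.

\begin{thm} \label{thm:sharp}
Let $p_k \in C^\infty[0,1]$, and let $U_1, \dots, U_{n-1}$ be nonzero linear forms in $y(0), \dots, y^{(n-1)}(0)$. Then every $C^\infty$-neighborhood of $(p_k)$ contains coefficients $(\tilde p_k) \ne (p_k)$ for which the $n-1$ problems with the conditions $U_j(y) = 0$ and \eqref{bc} have the same spectra as for $(p_k)$.
\end{thm}

Barcilon's problem concerns the equation
\begin{equation} \label{eqB}
y^{(2m)} + \sum_{k=0}^{m-1} \bigl(q_k(x) y^{(k)}\bigr)^{(k)} = \la y, \quad x \in (0,1), \quad m \ge 2,
\end{equation}
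with complex-valued $q_k \in L_1(0,1)$. For $j = 0, \dots, m$, let $\mathfrak B_j$ be its spectrum under the conditions
$$
y^{(s)}(0) = 0, \quad s \in \{0, \dots, m\} \setminus \{j\}, \qquad y(1) = \dots = y^{(m-1)}(1) = 0.
$$

\begin{thm} \label{thm:Bar}
\begin{enumerate}
\item If $\mathfrak B_{m-1} \cap \mathfrak B_m = \varnothing$, then the spectra $\mathfrak B_0, \dots, \mathfrak B_m$ uniquely determine $q_0, \dots, q_{m-1}$.
\item If $\mathfrak B_{m-1} \cap \mathfrak B_m \ne \varnothing$ and $q_k \in C^\infty[0,1]$, then these $m+1$ spectra are shared by a one-parameter family of distinct equations \eqref{eqB} with smooth coefficients. For real $q_k$, the family can be chosen real.
\end{enumerate}
\end{thm}

Finally, if the coefficients are known on a long enough subinterval, one spectrum determines all of them. For $n = 2$, this phenomenon was found by Hochstadt and Lieberman \cite{HL78}. Put
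$$
\gamma_n := \begin{cases}
2 \sin \frac{\pi}{2n}, & n \text{ odd}, \\
\tan \frac{\pi}{n}, & n \equiv 0 \pmod 4, \\
\sin \frac{\pi}{n}, & n \equiv 2 \pmod 4.
\end{cases}
$$

\begin{thm} \label{thm:HL}
Let $(1 + \gamma_n)^{-1} < \ell < 1$. If $\mathfrak S_0 = \tilde{\mathfrak S}_0$ and $p_k = \tilde p_k$ a.e. on $(0, \ell)$ for all $k$, then $p_k = \tilde p_k$ a.e. on $(0,1)$ for all $k$.
\end{thm}

For $n = 3$ and $n = 4$, the hypothesis reads $\ell > 1/2$. We do not claim that the threshold in Theorem~\ref{thm:HL} is optimal. Note also that Theorem~\ref{thm:sharp} concerns only problems with the conditions \eqref{bc}.

Our starting point is the argument of \cite{Bond26}. There, the Lagrange bracket gives a bilinear identity between characteristic functions. At the zeros of a known function, this identity fixes the values of an unknown one. Division and the Phragm\'en-Lindel\"of theorem then recover an entry of the Weyl-Yurko matrix. Related reductions appear in \cite{GYB23, Bond-McL, GYB24}. We use this argument directly for Theorem~\ref{thm:Bar}, and we extend it to the bilinear relations between neighboring columns of the Weyl-Yurko matrix. For large $n$, division is no longer enough, since the standard estimates allow the quotient to grow exponentially on every ray. Lemma~\ref{lem:two} gives a weaker conclusion that can be passed from each column to the next: the two matrices are exponentially close. As in Bennewitz's proof \cite{Ben01} of the local Borg-Marchenko theorem, the equations then agree near the endpoint. We move the endpoint and repeat.

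Section~\ref{sec:prelim} rewrites the equations as first-order systems, and Section~\ref{sec:asympt} collects the asymptotics. Theorem~\ref{thm:uniq} and the first part of Theorem~\ref{thm:Bar} are proved in Section~\ref{sec:uniq}, Theorem~\ref{thm:HL} in Section~\ref{sec:part}, and the remaining assertions in Section~\ref{sec:non}.

\smallskip

The following conventions are in force:
\begin{itemize}
\item $e_1, \dots, e_n$ is the standard basis of $\mathbb C^n$. For $\mathcal I = \{ i_1 < \dots < i_k \}$, we write $e_{\mathcal I} = e_{i_1} \wedge \dots \wedge e_{i_k}$. Norms and distances are Euclidean.
\item $I$ is the unit matrix, $E := e_n e_1^T$, and $J := \sum_{i=1}^{n-1} e_i e_{i+1}^T$.
\item A \emph{unitriangular} matrix is a lower triangular matrix with ones on the diagonal.
\item $\al := \pi/n$. Positive constants $C$ and $c$ may change from line to line.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

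Let $\mathfrak F$ be the class of matrix functions $F(x)$ such that $F - J$ is lower triangular, integrable on $(0,1)$, and has zero trace. We work with the systems
\begin{equation} \label{sys}
Y' = (F(x) + \la E) Y, \quad F \in \mathfrak F, \qquad Y = (y^{[0]}, \dots, y^{[n-1]})^T.
\end{equation}
Equation \eqref{eqv} takes this form with $y^{[s]} = y^{(s)}$. Equation \eqref{eqB} is understood as $y^{[2m]} = \la y$, where $n = 2m$ and
$$
y^{[s]} := y^{(s)}, \quad 0 \le s \le m, \qquad y^{[m+j]} := (y^{[m+j-1]})' + q_{m-j} y^{(m-j)}, \quad 1 \le j \le m.
$$
In the latter case, differentiation shows that the Lagrange bracket
\begin{equation} \label{Lagr}
\langle z, y \rangle := \sum_{s=0}^{2m-1} (-1)^s z^{[s]} y^{[2m-1-s]} \quad \text{satisfies} \quad \langle z, y \rangle' = z y^{[2m]} - z^{[2m]} y.
\end{equation}

Let $C(x,\la)$ and $S(x,\la)$ be the fundamental matrices of \eqref{sys} with $C(0,\la) = S(1,\la) = I$. They are entire in $\la$ of order at most $1/n$. Define the subspaces
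$$
\Lambda_k(x,\la) := S(x,\la) \spn \{ e_{n-k+1}, \dots, e_n \}, \quad 0 \le k \le n.
$$
Thus $\Lambda_k$ has dimension $k$ and corresponds to the solutions with $y^{[s]}(1) = 0$ for $s < n-k$. The Weyl-Yurko matrix is the meromorphic unitriangular matrix whose first $k$ columns span $\Lambda_k(0,\la)$ for every $k$.

Let $\mathcal R \subset \{0, \dots, n-1\}$ have $k$ elements. Denote by $\Delta_{\mathcal R}(\la)$ the minor of $S(0,\la)$ formed by the last $k$ columns and by the rows that contain $y^{[s]}$, $s \in \mathcal R$. The characteristic function of $\mathcal L_j$ is $\Delta_{\{j\}}$. The characteristic function for $\mathfrak B_j$ is $\de_j := \Delta_{\{0, \dots, m\} \setminus \{j\}}$.

\begin{lem} \label{lem:gauge}
Let $F$ and $\tilde F$ correspond to two equations \eqref{eqv}, or to two equations \eqref{eqB}. If $P' = \tilde F P - P F$ for an absolutely continuous unitriangular matrix $P(x)$, then $F = \tilde F$.
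\end{lem}

\begin{proof}
Write $P = I + Q$. Then
$$
Q' = [J, Q] + (\tilde F - F) + (\tilde F - J) Q - Q (F - J).
$$
Let the subscript $d$ denote the part of a matrix on its $d$-th subdiagonal, so that $Q_0 = 0$. Suppose that $Q_0 = \dots = Q_{d-1} = 0$, where $1 \le d \le n$. The equation gives $[J, Q_d] + (\tilde F - F)_{d-1} = 0$. The entries of $[J, Q_d]$ sum to zero, and in both cases $(\tilde F - F)_{d-1}$ has at most one nonzero entry. Hence $(\tilde F - F)_{d-1} = 0$ and $[J, Q_d] = 0$. A matrix commuting with $J$ is upper triangular, so $Q_d = 0$. Induction on $d$ finishes the proof.
\end{proof}

We need two classical facts (see \cite{Lev96}).

\begin{prop} \label{prop:PL}
Let $f$ be entire of order less than $1/2$. If $f(\la) \to 0$ along some ray, then $f \equiv 0$. Consequently, if $f(\la) = o(\la)$ along some ray, then $f$ is constant.
\end{prop}

\begin{prop} \label{prop:ind}
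Suppose that, in every closed subsector of an open sector, a vector function $f(\rho)$ is analytic for large $|\rho|$ and satisfies $|f(\rho)| \le C e^{C|\rho|}$. Then its indicator $h(\theta) = \limsup_{r \to \infty} r^{-1} \ln |f(r e^{\ii\theta})|$ is either identically $-\infty$, or continuous and trigonometrically convex.
\end{prop}

\section{Asymptotics} \label{sec:asympt}

Let $\la = \rho^n$, and let $\om_1, \dots, \om_n$ be the $n$-th roots of unity. Put
$$
B := \diag(\om_1, \dots, \om_n), \quad \Omega := [\om_j^{i-1}]_{i,j=1}^n, \quad D(\rho) := \diag(1, \rho, \dots, \rho^{n-1}), \quad \om_{\mathcal I} := \sum_{i \in \mathcal I} \om_i.
$$
The substitution $Y = D(\rho) \Omega Z$ turns \eqref{sys} into
\begin{equation} \label{sysZ}
Z' = \bigl(\rho B + R_0(x) + R_1(x,\rho)\bigr) Z.
\end{equation}
Here $R_0$ is integrable and has zero diagonal, and $\| R_1(\cdot,\rho) \|_{L_1} = O(\rho^{-1})$.

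\begin{prop}[\cite{Rykh99, SS20}] \label{prop:Birk}
In each sector $\nu\al \le \arg\rho \le (\nu+1)\al$, $\nu \in \mathbb Z$, and for large $|\rho|$, system \eqref{sysZ} has a fundamental matrix $N(x,\rho) e^{\rho x B}$ such that $N(x,\rho) \to I$ as $|\rho| \to \infty$, uniformly in $x \in [0,1]$ and in $\arg\rho$.
\end{prop}

For \eqref{eqv} and \eqref{eqB} we have $R_0 = 0$, and this is Birkhoff's classical theorem.

Fix $a \in [0,1)$, and put $\ell := 1 - a$ and
$$
V_k(\rho) := \Omega^{-1} D(\rho)^{-1} \Lambda_k(a, \rho^n).
$$
The matrix $T(\rho)$ that maps $Z(1)$ to $Z(a)$ is analytic for $\rho \ne 0$. By Proposition~\ref{prop:Birk}, it equals $(I + o(1)) e^{-\rho \ell B} (I + o(1))$. The subspace $V_k(\rho)$ is spanned by the first $k$ columns of $T(\rho) K$, where $K := \Omega^{-1} [e_n, \dots, e_1]$. Let $w_k(\rho)$ be the exterior product of these columns. Taking exterior powers of the three factors of $T(\rho)$, we obtain, uniformly in $\arg\rho$,
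\begin{equation} \label{asw}
w_k(\rho) = \sum_{|\mathcal I| = k} c_{\mathcal I} e^{-\rho \ell \om_{\mathcal I}} e_{\mathcal I} + o\Bigl( \max_{|\mathcal I| = k} |e^{-\rho \ell \om_{\mathcal I}}| \Bigr).
\end{equation}
The numbers $c_{\mathcal I}$ are the minors of the first $k$ columns of $K$. They are nonzero multiples of Vandermonde determinants, so $c_{\mathcal I} \ne 0$.

Let $1 \le k \le n-1$. We call the rays $\arg\rho = \nu\al$ with $\nu \equiv n + k \pmod 2$ \emph{$k$-critical}. Outside these rays, $\re(\rho\om_{\mathcal I})$ is minimized over $|\mathcal I| = k$ by a single set, which consists of $k$ consecutive roots of unity. A $k$-critical ray is not $(k \pm 1)$-critical. The rays $\arg\rho = (\nu + 1/2)\al$ are called \emph{bisectors}. Each bisector makes the angle $\al/2$ with some $k$-critical ray.

\begin{lem} \label{lem:char}
On a bisector with the minimizing set $\mathcal I$, we have
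\begin{equation} \label{asD}
\Delta_{\mathcal R}(\la) = \rho^{d_{\mathcal R}} e^{-\rho\om_{\mathcal I}} (b_{\mathcal R} + o(1)), \qquad d_{\mathcal R} := \sum_{s \in \mathcal R} s - \sum_{s=n-k}^{n-1} s,
\end{equation}
where $b_{\mathcal R} \ne 0$ does not depend on $F$. The function $\Delta_{\mathcal R}$ is uniquely determined by its zeros.
\end{lem}

\begin{proof}
Formula \eqref{asw} with $a = 0$ gives \eqref{asD} with $b_{\mathcal R} = \pm c_{\mathcal I} \det[\om_i^s]_{s \in \mathcal R, i \in \mathcal I}$. Since the roots $\om_i$, $i \in \mathcal I$, are consecutive, this determinant is a nonzero multiple of the Vandermonde determinant of the distinct numbers $e^{2\ii\al s}$, $s \in \mathcal R$. By Hadamard's theorem, the zeros fix $\Delta_{\mathcal R}$ up to a constant factor, and \eqref{asD} fixes this factor.
\end{proof}

Now let $\arg\rho = \theta$ be a $k$-critical ray, and consider the sector
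$$
\Gamma_\be := \{ \rho \colon |\arg\rho - \theta| \le \be, \ |\rho| \ge \rho_* \}, \quad 0 < \be < \al,
$$
where $\rho_*$ is large. Two of the numbers $e^{\ii\theta}\om_i$ equal $-\cos k\al \pm \ii \sin k\al$, and exactly $k-1$ of them have smaller real part. Let $\mathcal I_-$ index these $k-1$ numbers, and let $\mathcal I_+$ be $\mathcal I_-$ together with the indices of the first two. Put $z := \rho e^{-\ii\theta}$ and $W(z) := w_k(\rho) \exp(\rho\ell\om_{\mathcal I_-} - z \ell \cos k\al)$. By \eqref{asw}, uniformly in $\Gamma_\be$,
\begin{equation} \label{asW}
W(z) = e^{\ii\kappa z} E_+ + e^{-\ii\kappa z} E_- + o\bigl(e^{\kappa |\im z|}\bigr),
\end{equation}
where $\kappa = \ell \sin k\al$. The vectors $E_\pm$ are nonzero multiples of $e_{\mathcal I}$ for the two sets $\mathcal I$ strictly between $\mathcal I_-$ and $\mathcal I_+$.

In contrast, $w_{k \pm 1}$ has a single dominant term in $\Gamma_\be$, namely the one with $\mathcal I = \mathcal I_\pm$. Let $\Pi_\pm(\rho)$ be the projector onto $V_{k \pm 1}(\rho)$ along $\spn\{ e_i \colon i \notin \mathcal I_\pm \}$. Up to sign, its nontrivial entries are coordinates of $w_{k \pm 1}$ divided by the dominant coordinate. Hence $\Pi_\pm$ are analytic and bounded in $\Gamma_\be$.

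\section{Uniqueness} \label{sec:uniq}

Near a $k$-critical ray, the subspace $V_k$ oscillates, whereas $V_{k-1}$ and $V_{k+1}$ have limits. The following lemma turns this contrast into an estimate.

\begin{lem} \label{lem:two}
Let $0 < \be \le \pi/3$, $\kappa > 0$, and $\Sigma := \{ |\arg z| \le \be, \ |z| \ge r_0 \}$, $r_0 > 0$. Let $X(z)$ and $W(z)$ be analytic on $\Sigma$ with values in finite-dimensional spaces, let $|X(z)| \le C e^{C|z|}$, and let $W$ satisfy \eqref{asW}. Let $\mathfrak b$ be a bilinear map on these spaces such that $\mathfrak b(X, E_+) = \mathfrak b(X, E_-) = 0$ only for $X = 0$. Suppose that
$$
|X(z)| \le C e^{A_1 |z|}, \quad |\mathfrak b(X(z), W(z))| \le C e^{A_2 |z| + \kappa |\im z|} \quad \text{for } \arg z = \pm\be.
$$
Then $X(x) = O(e^{Ax})$ as $x \to +\infty$ for every real $A$ such that
\begin{equation} \label{condA}
A \cos\be > \max \Bigl\{ \frac{A_1 + A_2}{2}, \ A_1 - \kappa \sin\be \Bigr\}.
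\end{equation}
\end{lem}

\begin{proof}
Put $\eta_i := (A_i - A\cos\be)/\sin\be$. Condition \eqref{condA} means that $\eta_1 + \eta_2 < 0$ and $\eta_1 < \kappa$. For $\varepsilon > 0$, the function
$$
X_\varepsilon(z) := X(z) \exp(-Az - \varepsilon z^{5/4})
$$
decays in $\Sigma$ faster than any exponential. On the boundary of $\Sigma$, we have
\begin{equation} \label{bdry}
|X_\varepsilon| \le C e^{\eta_1 |\im z|}, \qquad |\mathfrak b(X_\varepsilon, W)| \le C e^{(\kappa + \eta_2) |\im z|},
\end{equation}
with $C$ independent of $\varepsilon$. Let $M_\varepsilon := \max_{x \ge r_0} |X_\varepsilon(x)|$, and let the maximum be attained at $x_\varepsilon$. It suffices to show that $M_\varepsilon$ stays bounded as $\varepsilon \to 0$.

Suppose that $M_\varepsilon \to \infty$. Then $x_\varepsilon \to \infty$. Apply the maximum principle to $X_\varepsilon e^{\pm\ii\eta_1 z}$ and to $\mathfrak b(X_\varepsilon, W) e^{\pm\ii(\kappa + \eta_2) z}$ in the upper and lower halves of $\Sigma$, respectively. Since $W$ is bounded on the real axis, we find that \eqref{bdry} holds throughout $\Sigma$ with $C M_\varepsilon$ in place of $C$.

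By Montel's theorem, along a subsequence, $X_\varepsilon(x_\varepsilon + z)/M_\varepsilon$ converges locally uniformly to an entire function $X_*(z)$ with $|X_*(0)| = 1$. We may also assume that $e^{\ii\kappa x_\varepsilon} \to \zeta$. By \eqref{asW}, the entire functions $f_\pm := \zeta^{\pm 1} \mathfrak b(X_*, E_\pm)$ satisfy
$$
|f_\pm(z)| \le C e^{\eta_1 |\im z|}, \qquad |f_+(z) e^{\ii\kappa z} + f_-(z) e^{-\ii\kappa z}| \le C e^{(\kappa + \eta_2) |\im z|}, \quad z \in \mathbb C.
$$
The first estimate shows that $f_-(z) e^{-\ii\eta_1 z}$ is bounded for $\im z \le 0$. For $\im z \ge 0$, the two estimates give
$$
|f_-(z) e^{-\ii\eta_1 z}| \le C e^{(\eta_1 + \eta_2) \im z} + C e^{2(\eta_1 - \kappa) \im z}.
$$
Both rates are negative, so $f_- \equiv 0$ by Liouville's theorem. Exchanging the half-planes gives $f_+ \equiv 0$. Thus $X_* \equiv 0$, a contradiction.
\end{proof}

For a row vector $\xi$ and a subspace $V$, let $|\xi|_V$ be the norm of the functional $\xi$ restricted to $V$.

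\begin{lem} \label{lem:step}
Let $\Gamma_\be$ be a sector around a $k$-critical ray $\arg\rho = \theta$, and let \eqref{condA} hold with $\kappa = \ell \sin k\al$. Let a column $u(\rho)$ and a row $\xi(\rho)$ be analytic and $O(e^{C|\rho|})$ in $\Gamma_\be$. Let $(d_1, d_2)$ be either of the pairs
$$
\bigl(\dist(u, V_{k-1}), \ \dist(u, V_k)\bigr), \qquad \bigl(|\xi|_{V_{k+1}}, \ |\xi|_{V_k}\bigr).
$$
If $d_i = O(e^{A_i |\rho|})$, $i = 1, 2$, on the rays $\arg\rho = \theta \pm \be$, then $d_1 = O(e^{A|\rho|})$ on the ray $\arg\rho = \theta$.
\end{lem}

\begin{proof}
For the first pair, take $X := (I - \Pi_-) u$, with values in $\spn\{ e_i \colon i \notin \mathcal I_- \}$, and $\mathfrak b(X, W) := X \wedge W$. If a vector of this span satisfies $X \wedge E_\pm = 0$, then it also lies in $\spn\{ e_i \colon i \in \mathcal I_- \}$, so it is zero.

For the second pair, take $X := \xi \Pi_+$, with values in the space of functionals that annihilate $e_i$ for $i \notin \mathcal I_+$. Let $\mathfrak b(X, W)$ be the contraction of $W$ with $X$. If such a functional has zero contractions with $E_\pm$, then it also annihilates $e_i$ for $i \in \mathcal I_+$, so it is zero.

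In both cases $d_1 \le |X| \le C d_1$. The inclusions $V_{k-1} \subset V_k \subset V_{k+1}$ give $|\mathfrak b(X, W)| = d_2 |W|$. So Lemma~\ref{lem:two} applies.
\end{proof}

We can now show that any one of the subspaces $\Lambda_k$ determines the equation. For self-adjoint equations and $k = n/2$, this corresponds to uniqueness from the spectral measure, which was studied by Andersson \cite{And05}. Theorem~\ref{thm:uniq} needs the case $k = 1$.

\begin{thm} \label{thm:flag}
Let $F, \tilde F \in \mathfrak F$ and $1 \le k \le n-1$. Suppose that $\tilde\Lambda_k(0,\la) = U \Lambda_k(0,\la)$ for all $\la$, where $U$ is a constant unitriangular matrix. Then, for every $x \in [0,1]$, the matrix
$$
P(x,\la) := \tilde C(x,\la) \, U \, C(x,\la)^{-1}
$$
is unitriangular and independent of $\la$.
\end{thm}

\begin{proof}
The set of points $x$ at which the assertion holds is closed and contains $0$. It suffices to show that, together with a point $a < 1$, it contains a right neighborhood of $a$.

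Put $P_a := P(a,\la)$. The substitution $\tilde Y \mapsto P_a^{-1} \tilde Y$ replaces $\tilde F$ by $P_a^{-1} \tilde F P_a \in \mathfrak F$, and it preserves $E$ and the conditions at $x = 1$. So we may assume that $P_a = I$. Since $\tilde\Lambda_k(x,\la) = P(x,\la) \Lambda_k(x,\la)$, we then have $\tilde V_k(\rho) = V_k(\rho)$.

\smallskip

\emph{Step 1.} Call an index $j$ \emph{good} if the gap between $V_j$ and $\tilde V_j$ is $O(e^{-c|\rho|})$ on all bisectors for some $c > 0$. The gap is the largest distance from a unit vector of one subspace to the other subspace; for equal dimensions it is symmetric. The index $k$ is good. We claim that, if $j \in \{1, \dots, n-1\}$ is good, then so are $j \pm 1$.

Take any $j$-critical ray $\arg\rho = \theta$ and the corresponding projectors $\Pi_\pm$, $\tilde\Pi_\pm$. Let $u$ be a column of $\tilde\Pi_-$ and $\xi$ a row of $I - \tilde\Pi_+$. Both are analytic and bounded, $u$ lies in $\tilde V_{j-1} \subset \tilde V_j$, and $\xi$ annihilates $\tilde V_{j+1} \supset \tilde V_j$. Since $j$ is good, Lemma~\ref{lem:step} applies with $\be = \al/2$, $A_1 = 0$, $A_2 = -c$, and some $A < 0$. Therefore, the matrices
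$$
(I - \Pi_-) \tilde\Pi_- \quad \text{and} \quad (I - \tilde\Pi_+) \Pi_+
$$
decay exponentially on the ray $\arg\rho = \theta$. They are bounded in every $\Gamma_\be$ with $\be < \al$. By Proposition~\ref{prop:ind}, they also decay exponentially on the bisectors $\arg\rho = \theta \pm \al/2$. Their norms bound the gaps for the indices $j-1$ and $j+1$, so the claim holds. Thus all indices are good.

\smallskip

\emph{Step 2.} Fix a bisector, and number the roots so that $\re(\rho\om_1) < \dots < \re(\rho\om_n)$ on it. The leading principal minors of $K$ are nonzero. Hence, for large $|\rho|$, we can write $N(1,\rho)^{-1} K = L R$, where $L$ is unitriangular and bounded, and $R$ is upper triangular and invertible. Put
$$
H(x) := N(x,\rho) \, e^{\rho(x-1)B} L \, e^{-\rho(x-1)B}.
$$
Then $H(x) e^{\rho(x-a)B}$ is a fundamental matrix of \eqref{sysZ}, and $H(x) \to I$ as $|\rho| \to \infty$ for each $x < 1$. Since $H(1) = K R^{-1}$, the first $j$ columns of $H(a)$ span $V_j$.

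The matrix $G := \tilde H(a)^{-1} H(a)$ tends to $I$. For $i > j$, the $i$-th row of $\tilde H(a)^{-1}$ annihilates $\tilde V_j$, so Step~1 gives $G_{ij} = O(e^{-c|\rho|})$. We have
$$
(D\Omega)^{-1} P(x,\la) D\Omega = \tilde H(x) \, e^{\rho(x-a)B} G e^{-\rho(x-a)B} \, H(x)^{-1}.
$$
For $x \ge a$, the conjugation multiplies $G_{ij}$ by a factor of modulus at most $1$ if $i \le j$, and at most $e^{2|\rho|(x-a)}$ if $i > j$. So the right-hand side tends to $I$ for $0 \le x - a < \min\{ c/2, \ell \}$. For such $x$,
$$
(P(x,\la) - I)_{ij} = o(\rho^{i-j})
$$
along the bisector. These entries are entire in $\la$ of order at most $1/n < 1/2$. By Proposition~\ref{prop:PL}, they vanish for $i \le j$ and are constant for $i > j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Lemma~\ref{lem:char} gives $\Delta_{\{j\}} = \tilde\Delta_{\{j\}}$ for all $j$. These functions form the last column of $S(0,\la)$, so $\Lambda_1(0,\la) = \tilde\Lambda_1(0,\la)$. By Theorem~\ref{thm:flag} with $U = I$, the matrix $P(x,0)$ is unitriangular. It satisfies $P' = \tilde F P - P F$, and Lemma~\ref{lem:gauge} yields $F = \tilde F$.
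\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bar}, part 1]
Suppose that the spectra of two equations agree. By Lemma~\ref{lem:char}, $\de_j = \tilde\de_j$ for $j = 0, \dots, m$. Outside the zeros of $\de_m$, the subspace $\Lambda_m(0,\la)$ is given by the equations
$$
y^{[s]}(0) = \sum_{l=0}^{m-1} M_{s,l}(\la) \, y^{[l]}(0), \quad s = m, \dots, 2m-1.
$$
Every minor of the matrix $[M_{s,l}]$ has the form $\pm\Delta_{\mathcal R}/\de_m$. In particular, $M_{m,l} = \pm\de_l/\de_m$. The bracket \eqref{Lagr} of two solutions from $\Lambda_m$ vanishes at $x = 1$, hence at $x = 0$. This gives
$$
M_{2m-1-j, \, l} = (-1)^{j+l} M_{2m-1-l, \, j}, \quad 0 \le j, l \le m-1.
$$
Thus $[M_{s,l}]$ and $[\tilde M_{s,l}]$ have the same row $s = m$ and the same column $l = m-1$.

The function $\de_m (M_{s,l} M_{m,m-1} - M_{s,m-1} M_{m,l})$ is entire, and so is its counterpart with tildes. Subtracting, we see that $\de_{m-1} (\tilde M_{s,l} - M_{s,l})$ is entire. The function $\de_m (\tilde M_{s,l} - M_{s,l})$ is entire too. Since $\de_{m-1}$ and $\de_m$ have no common zeros, $\tilde M_{s,l} - M_{s,l}$ is entire, of order at most $1/n$. By \eqref{asD}, it is $o(\rho^{s-l}) = o(\la)$ on a bisector, so it is constant.

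Consequently, $\tilde\Lambda_m(0,\la) = U \Lambda_m(0,\la)$ for a constant unitriangular matrix $U$. It remains to apply Theorem~\ref{thm:flag} and Lemma~\ref{lem:gauge}.
\end{proof}

\section{Partial inverse problem} \label{sec:part}

Theorem~\ref{thm:HL} rests on the fact that an entire function with values in $\Lambda_{n-1}$ cannot grow slowly. As before, $\ell = 1 - a$.

\begin{lem} \label{lem:type}
Let $v(\la) \not\equiv 0$ be an entire vector function with $v(\la) \in \Lambda_{n-1}(a,\la)$ for all $\la$. Suppose that $u(\rho) := \Omega^{-1} D(\rho)^{-1} v(\rho^n)$ satisfies
\begin{equation} \label{type}
|u(\rho)| \le C \exp\bigl( b \max_i \re(\rho\om_i) \bigr), \quad |\rho| \ge 1.
\end{equation}
Then $b \ge \gamma_n \ell$.
\end{lem}

\begin{proof}
Put $V_j := \{0\}$ for $j \le 0$. For integers $j \le n-1$, define
$$
h_j(\theta) := \limsup_{r \to \infty} r^{-1} \ln \dist\bigl( u(r e^{\ii\theta}), V_j(r e^{\ii\theta}) \bigr), \quad \theta_j := (n+j+1)\al, \quad g_j := h_j(\theta_j).
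$$
Rotating $\rho$ by the angle $2\al$ only permutes the coordinates, so $h_j$ has period $2\al$. Clearly, $h_j \le h_{j-1}$ and $h_{n-1} \equiv -\infty$. For $0 \le j \le n-2$, the ray $\arg\rho = \theta_j$ is $(j+1)$-critical, and $h_j$ coincides for $|\theta - \theta_j| < \al$ with the indicator of $(I - \Pi_-) u$. Hence each $h_j$ is continuous or identically $-\infty$ near $\theta_j$.

Let $0 \le j \le n-2$, $A_1 > g_{j-1}$, and $A_2 > g_{j+1}$. For $\be$ close to $\al$, the above properties give
$$
h_j(\theta_j \pm \be) \le h_{j-1}(\theta_j \pm \be) < A_1, \qquad h_{j+1}(\theta_j \pm \be) < A_2.
$$
Apply Lemma~\ref{lem:step} with $k = j+1$. Letting $\be \to \al$, and then $A_1 \to g_{j-1}$ and $A_2 \to g_{j+1}$, we find that at least one of the following inequalities holds:
\begin{align}
2 g_j \cos\al & \le g_{j-1} + g_{j+1}, \label{conv} \\
g_j \cos\al & \le g_{j-1} - \ell \sin((j+1)\al) \sin\al. \label{jump}
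\end{align}

For $j < 0$, inequality \eqref{conv} follows from the trigonometric convexity of $h_0$. For $j \le 0$, we have $g_j \ge 0$ by Proposition~\ref{prop:PL}. If $g_j$ is finite and \eqref{conv} holds, then $g_{j+1}$ is finite. Since $g_{n-1} = -\infty$, there is a least index $j \in \{0, \dots, n-2\}$ at which \eqref{conv} fails. For this index, all $g_i$ with $i \le j$ are finite, and \eqref{jump} gives
$$
t := \frac{g_{j-1} - g_j \cos\al}{\sin\al} \ge \ell \sin((j+1)\al) \ge \ell \sin\al.
$$
The numbers $\varepsilon_r := g_{j-r-1} + g_{j-r+1} - 2 g_{j-r} \cos\al$ are nonnegative for $r \ge 1$. Solving this recurrence, we obtain, for $1 \le s \le n$,
\begin{equation} \label{low}
g_{j-s} = g_j \cos s\al + t \sin s\al + \sum_{r=1}^{s-1} \frac{\sin((s-r)\al)}{\sin\al} \, \varepsilon_r \ge g_j \cos s\al + t \sin s\al.
\end{equation}
On the other hand, \eqref{type} gives $g_i \le b$ if $n+i$ is odd, and $g_i \le b \cos\al$ if $n+i$ is even. In particular, $b \ge 0$.

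For odd $n$, add \eqref{low} for $s = (n \pm 1)/2$. The result is $2t \cos(\al/2) \le b(1 + \cos\al)$, so $b \ge 2\ell \sin(\al/2)$.

For even $n$, take $s = n/2$ to get $\ell \sin\al \le t \le g_{j-n/2} \le b$. Suppose, in addition, that $4$ divides $n$. If $j$ is even, then $g_{j-n/2} \le b \cos\al$, so $b \ge \ell \tan\al$. If $j$ is odd, then $b \ge t \ge \ell \sin 2\al \ge \ell \tan\al$, because $\al \le \pi/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
By Lemma~\ref{lem:char}, $\Delta_{\{0\}} = \tilde\Delta_{\{0\}}$. Make the change $x \mapsto 1-x$, $\la \mapsto (-1)^n \la$, which preserves the form of \eqref{eqv}. The new equations coincide on $(a,1)$, where $a = 1 - \ell$. Their vectors $C(1,\la) e_n$ and $\tilde C(1,\la) e_n$ have equal first components. Hence
$$
v(\la) := C(a,\la) e_n - \tilde C(a,\la) e_n \in \Lambda_{n-1}(a,\la).
$$
By Proposition~\ref{prop:Birk}, estimate \eqref{type} holds with $b = a$. Since $a < \gamma_n \ell$, Lemma~\ref{lem:type} yields $v \equiv 0$, and so $C(1,\la) e_n = \tilde C(1,\la) e_n$. In the original variables, this means that $\Delta_{\{j\}} = \tilde\Delta_{\{j\}}$ for all $j$. Theorem~\ref{thm:uniq} completes the proof.
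\end{proof}

\section{Non-uniqueness} \label{sec:non}

We use the classical binary Darboux transformation (see \cite{MS91}) in the following form.

\begin{lem} \label{lem:Darb}
Let $F \in \mathfrak F$ be smooth and $\mu \in \mathbb C$. Let a column $\Phi(x)$ and a row $\Psi(x)$ satisfy
$$
\Phi' = (F + \mu E) \Phi, \quad \Psi' = -\Psi (F + \mu E), \quad \Psi\Phi = 0.
$$
For small $t \in \mathbb C$, put
$$
\sigma(x) := 1 + t \int_0^x \Psi E \Phi \, ds, \quad \mathcal K := \frac{t \Phi \Psi}{\sigma}, \quad \hat F := F + [E, \mathcal K].
$$
Then $\hat F \in \mathfrak F$, and, for $\la \ne \mu$, the matrix $I - \mathcal K/(\la - \mu)$ maps the solutions of \eqref{sys} to solutions of the system with $\hat F$.
\end{lem}

\begin{proof}
The matrix $[E, \mathcal K]$ has zero trace and vanishes outside the last row and the first column, so $\hat F \in \mathfrak F$. We have $\mathcal K^2 = 0$ and $\mathcal K' = [F + \mu E, \mathcal K] - \mathcal K E \mathcal K$. For $G := I - \mathcal K/(\la - \mu)$, these identities give $G' + G(F + \la E) = (\hat F + \la E) G$.
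\end{proof}

The system with $\hat F$ is equivalent to a scalar equation. Indeed, for any smooth function $y$, its first $n-1$ rows define a vector $Y$ with the first component $y$, and
\begin{equation} \label{scal}
(y, \dots, y^{(n-1)})^T = Q(x) Y, \qquad Y' - \hat F Y = (\hat L y) e_n.
\end{equation}
Here $Q$ is unitriangular, and $\hat L$ is a monic differential expression of order $n$ whose coefficient at $y^{(n-1)}$ is $-\operatorname{tr} \hat F = 0$. The matrix $Q$ and the coefficients of $\hat L$ are polynomials in the entries of $\hat F$ and their derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $v(\la) := S(0,\la) e_n$, so that the characteristic functions in question are $U_j v(\la)$. Choose a column $u \ne 0$ annihilated by all the forms $U_j$. Take distinct numbers $\mu_1, \dots, \mu_d$, where $d > n(n-1)/2$. Since $n \ge 3$, there are nonzero rows $\xi_r$ with $\xi_r u = \xi_r v(\mu_r) = 0$.

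For $s = 0, \dots, d$, we construct smooth equations \eqref{eqv} that depend holomorphically on small parameters $t_1, \dots, t_s$ and reduce to the given equation when these parameters vanish. Their vectors $S(0,\la) e_n$ will be
\begin{equation} \label{vs}
v_s(\la) = Q_s \Bigl( v(\la) - u \sum_{r=1}^s \frac{t_r \, \xi_r v(\la)}{\la - \mu_r} \Bigr),
\end{equation}
where $Q_s$ is unitriangular, independent of $\la$, holomorphic in the parameters, and equal to $I$ at the origin.

For $s = 0$, take the given equation. Suppose that equation number $s-1$ has been constructed. Apply Lemma~\ref{lem:Darb} to it with
$$
\mu = \mu_s, \quad t = t_s, \quad \Phi(0) = Q_{s-1} u, \quad \Psi(0) = \xi_s Q_{s-1}^{-1}.
$$
The product of $\Psi$ with any solution at $\la = \mu_s$ is independent of $x$. Hence $\Psi\Phi = \xi_s u = 0$ and $\Psi(1) e_n = \Psi(0) v_{s-1}(\mu_s) = 0$. So the transformation preserves the data $e_n$ at $x = 1$, and the matrix $Q(1)$ from \eqref{scal} preserves them too. Evaluating at $x = 0$, we get \eqref{vs} with $Q_s = Q(0) Q_{s-1}$.

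The condition $Q_d = I$ consists of $n(n-1)/2 < d$ holomorphic equations for $(t_1, \dots, t_d)$, and it holds at the origin. Therefore, it has arbitrarily small nonzero solutions. For such a solution, $U_j v_d = U_j v$ for all $j$.

Finally, the components of $v$ are linearly independent over the rational functions of $\la$, because their exponents $d_{\{j\}}$ in \eqref{asD} are distinct modulo $n$. The rational row $\sum_r t_r \xi_r/(\la - \mu_r)$ is nonzero. Hence $v_d \ne v$, and the two equations are different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bar}, part 2]
Let $y$ and $z$ be eigenfunctions that correspond to a common point $\mu$ of $\mathfrak B_m$ and $\mathfrak B_{m-1}$, respectively. Their bracket \eqref{Lagr} is zero, and at $x = 0$ it equals $\pm z^{(m-1)}(0) y^{(m)}(0)$. So one of them, which we denote by $\varphi$, satisfies
$$
\varphi(0) = \dots = \varphi^{(m)}(0) = 0, \qquad \varphi(1) = \dots = \varphi^{(m-1)}(1) = 0.
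$$

Let $\Phi$ be the vector of quasi-derivatives of $\varphi$, and let $\Theta$ be the skew-symmetric matrix of the form \eqref{Lagr}. Apply Lemma~\ref{lem:Darb} with $\Psi = \Phi^T \Theta$. The matrices $F$, $E$, $\mathcal K$ belong to the Lie algebra $\{ A \colon A^T \Theta + \Theta A = 0 \}$, and hence so does $\hat F$. For any smooth $y_1$, $y_2$, it follows from \eqref{scal} that
$$
(Y_1^T \Theta Y_2)' = y_1 \hat L y_2 - y_2 \hat L y_1.
$$
Thus $\hat L$ equals its formal transpose, and so it has the form \eqref{eqB}.

If $y$ is a solution from $\Lambda_m$, then $\langle \varphi, y \rangle = -(\la - \mu) \int_x^1 \varphi y \, ds$. So $y$ is mapped to
$$
\hat y(x) = y(x) + \frac{t \varphi(x)}{1 + t \int_0^x \varphi^2 \, ds} \int_x^1 \varphi y \, ds.
$$
The added term is $O(x^{m+1})$ at $x = 0$ and $O((1-x)^{3m+1})$ at $x = 1$. Consequently, $\de_0, \dots, \de_m$ are unchanged. For $y \not\equiv 0$, different values of $t$ give different functions $\hat y$ with the same Cauchy data at $x = 1$, so they give different equations. If the coefficients are real, then the problem for $\mathfrak B_m$ is self-adjoint. In this case $\mu$ is real, and we choose $\varphi$ and $t$ real.
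\end{proof}

\end{document}
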